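\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nc}{\mathcal{N}}

\begin{document}

\title{Output-Constrained Source-Channel Coding and the Price of Perfect Perception Over a Gaussian Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Output-constrained coding with limited common randomness is studied when the terminals are connected by a noisy channel and, possibly, a noiseless link. Source-channel separation fails for this problem. A single-letter converse is given for arbitrary memoryless channels. For Gaussian distributions and a Gaussian channel, it is tight at every signal-to-noise ratio (SNR) and every common randomness rate, provided that the bandwidth ratio $b$ is at most one and the link rate meets an explicit threshold, which is zero for $b=1$. Without common randomness, one channel use at SNR $\Gamma$ is then worth exactly $-\frac12\log(1-\sqrt{\Gamma/(1+\Gamma)})$ noiseless nats, strictly more than the capacity. Under perfect perception, the resulting distortion formula stays accurate to $0.2$ dB below the threshold, even with no link. Finally, for every real source with finite variance and finite differential entropy, perfect perception without common randomness multiplies Shannon's optimal distortion by exactly $2^{\max\{1-b,0\}}$ in the high-SNR limit. The corresponding factor is found for every common randomness rate.
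\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{} generative receiver is expected to produce an output that is close to the source and also has the right statistics. Rate-distortion-perception theory \cite{BM19} quantifies the cost of the second requirement. Over a noiseless link this cost is well understood. If the reconstruction sequence must have the same distribution as the source sequence and no common randomness is available, the minimum mean squared error doubles \cite{Yan21}. The effect of limited common randomness is described by the theory of output-constrained source coding \cite{SLY15,Wagner22}, whose quadratic Gaussian case was solved by Xie, Li, Chen, and Zhang \cite{XLCZ}. Later work covers sequence-level Wasserstein constraints \cite{QCYX} and vector Gaussian sources \cite{Wang26}; see \cite{CK26} for a survey.

Much less is known over a noisy channel. Qu et al.\ \cite{QLCYW} proved that the channel can be replaced by a link of the same capacity when common randomness is unlimited, and showed that this is false in its absence. Hybrid digital-analog schemes that outperform separation were developed in \cite{QLCYW,CWL25}. To our knowledge, the only lower bound available for the Gaussian problem has been the one that grants the terminals unlimited common randomness. That bound is tight for special pairs, such as a Gaussian source sent uncoded over a channel of equal bandwidth. By its nature, however, it cannot detect any loss caused by a shortage of common randomness. It leaves open how much of the factor of two survives over a noisy channel, and whether a hybrid scheme can be optimal when common randomness is scarce.

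We address both questions. Let $b$ be the number of channel uses per source symbol. We also allow a noiseless link of rate $R\geq0$, so that the model contains those of \cite{XLCZ} and \cite{QLCYW}. The main results are the following.
\begin{enumerate}
\item For Gaussian distributions, a Gaussian channel, and $b\leq1$, we find the minimum distortion at every common randomness rate whenever $R$ is at least an explicit threshold (Theorem~\ref{thm:Gaussian}). For $b=1$ there is no restriction on $R$, and the entire Wasserstein distortion-perception tradeoff is obtained (Theorem~\ref{thm:W2}).
\item Under perfect perception and without common randomness, the minimum Gaussian distortion is determined within $0.2$ dB for all $b\leq1$, all $R\geq0$, and all SNRs (Theorem~\ref{thm:gap}).
\item For every real source with finite variance and finite differential entropy, the high-SNR price of perfect perception at common randomness rate $R_c$ is the factor $(1+e^{-2R_c/(1-b)})^{1-b}$ if $b<1$, and $1$ if $b\geq1$ (Theorem~\ref{thm:price}).
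\end{enumerate}

The converse cuts the channel into two noisy halves and treats the signal between them as the message of a noiseless system. Auxiliary variables of this kind go back to Wyner \cite{Wyner75}. Haddadpour et al.\ \cite{HYBGA} used them in an outer bound for simulating one channel with another, and Theorem~\ref{thm:converse} is the output-constrained counterpart of their argument. Our main contribution is to show that the bound is attained. Under bandwidth compression, the scheme that attains it uses the digital message to select, according to the source realization, the subspace that is sent in analog form.

Section~\ref{sec:definition} sets up the problem, and Section~\ref{sec:general} gives the general converse. Section~\ref{sec:Gaussian} treats the Gaussian case. Section~\ref{sec:RDP} develops the consequences for rate-distortion-perception coding, and Section~\ref{sec:conclusion} states what remains open.

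We write $H(\cdot)$, $h(\cdot)$, and $I(\cdot;\cdot)$ for entropy, differential entropy, and mutual information, all in nats. The symbols $a\vee b$, $a\wedge b$, and $(a)_+$ stand for the maximum, the minimum, and the positive part. The quadratic Wasserstein distance is $W_2$, and $D(R|p_X)$ is Shannon's distortion-rate function of $p_X$ under squared error. All alphabets are standard Borel spaces.

\section{Problem Definition}\label{sec:definition}

The source is i.i.d.\ with marginal distribution $p_X$. The channel $p_{V|U}$ is memoryless and has a nonnegative input cost $c$ with $c(u)\leq\Gamma$ for some $u$. Fix $R,R_c\in[0,\infty)$ and $b,\Gamma\in(0,\infty)$.

A length-$n$ system uses the channel $k=\lfloor bn\rfloor$ times. Both terminals know a seed $K$, uniform on a finite set $\mathcal K$ and independent of $X^n$. A stochastic encoder maps $(X^n,K)$ to a message $J\in\mathcal J$ and a channel input $U^k$. A stochastic decoder maps $(J,K,V^k)$ to $\hat X^n$. The system is admissible if
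\begin{align*}
\log|\mathcal J|\leq nR,\qquad \log|\mathcal K|\leq nR_c,\qquad \sum_{i=1}^k\E[c(U_i)]\leq k\Gamma.
\end{align*}

\begin{definition}\label{def:main}
Given a nonnegative distortion measure $\Delta$ and a distribution $p_{\hat X}$, let $D(R,R_c,b,\Gamma|p_X,p_{\hat X})$ be the infimum of $\frac1n\sum_{t=1}^n\E[\Delta(X_t,\hat X_t)]$ over all $n$ and all admissible systems whose output $\hat X^n$ is exactly i.i.d.\ with marginal $p_{\hat X}$.
\end{definition}

The choice $p_{\hat X}=p_X$ is called perfect perception, and $R=0$ means that only the noisy channel is available. Define
\begin{align*}
F(R_1,R_2|p_X,p_{\hat X}):=\inf\big\{\E[\Delta(X,\hat X)]:\ X\leftrightarrow T\leftrightarrow\hat X,\ I(X;T)\leq R_1,\ I(\hat X;T)\leq R_2\big\},
\end{align*}
where $X\sim p_X$ and $\hat X\sim p_{\hat X}$. For finite alphabets, and for squared error with finite second moments, $F(R,R+R_c|p_X,p_{\hat X})$ is the minimum distortion with the link alone \cite{SLY15,Wagner22}, \cite[Theorem 1]{XLCZ}. We need the following two bounds, which come from the argument for \cite[Corollary 1]{XLCZ}.

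\begin{proposition}\label{prop:F}
Under squared error and finite second moments, for all $R_1,R_2\in[0,\infty]$,
\begin{align}
F(R_1,R_2|p_X,p_{\hat X})&\geq D(R_1|p_X)+D(R_2|p_{\hat X}),\label{eq:Fsum}\\
F(R_1,R_2|\Nc(0,1),\Nc(0,1))&\geq2-2\sqrt{(1-e^{-2R_1})(1-e^{-2R_2})}.\label{eq:FG}
\end{align}
\end{proposition}
\begin{IEEEproof}
Let $Y:=\E[X|T]$ and $\hat Y:=\E[\hat X|T]$. By the Markov chain, $X-Y$, $Y-\hat Y$, and $\hat Y-\hat X$ are orthogonal, which gives \eqref{eq:Fsum}. In the standard Gaussian case, $\E[Y^2]\leq1-e^{-2R_1}$, $\E[\hat Y^2]\leq1-e^{-2R_2}$, and $\E[X\hat X]=\E[Y\hat Y]$. The Cauchy--Schwarz inequality gives \eqref{eq:FG}.
\end{IEEEproof}

\section{General Case}\label{sec:general}

A \emph{splitting} of the channel is a pair of channels $(p_{W|U},p_{V|W})$ whose cascade is $p_{V|U}$.

\begin{theorem}\label{thm:converse}
We have
\begin{align*}
D(R,R_c,b,\Gamma|p_X,p_{\hat X})\geq\inf_{p_U:\E[c(U)]\leq\Gamma}\ \sup\ F\big(R+bI(U;W),\,R+R_c+bI(W;V)\,\big|\,p_X,p_{\hat X}\big),
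\end{align*}
where the supremum is over all splittings.
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:converse}.
\end{IEEEproof}

\begin{remark}
Taking $W=V$ and dropping the second rate constraint gives the bound for unlimited common randomness. Moving $W$ toward the input relaxes the constraint on the source side and tightens the one on the reconstruction side. The next result shows that splittings are exactly the right tool for comparing a channel with a link.
\end{remark}

\begin{corollary}\label{cor:comparison}
Consider a finite-alphabet channel with no cost constraint, used once per source symbol with $R=R_c=0$. The following statements are equivalent.
\begin{enumerate}
\item For every finite-alphabet triple $(p_X,p_{\hat X},\Delta)$, a link of rate $R'$ with common randomness of rate $R_c'$ performs at least as well as the channel.
\item For every $p_U$, some splitting satisfies $I(U;W)\leq R'$ and $I(W;V)\leq R'+R_c'$.
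\end{enumerate}
\end{corollary}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:converse}.
\end{IEEEproof}

\section{Gaussian Case}\label{sec:Gaussian}

From now on, $\Delta$ is squared error, $c(u)=u^2$, and $V=U+N$ with $N\sim\Nc(0,1)$. Put
\begin{align*}
r=r(\Gamma):=\sqrt{\frac{\Gamma}{1+\Gamma}},\qquad C(\Gamma):=\frac12\log\frac1{1-r^2},\qquad C^*(\Gamma):=\frac12\log\frac1{1-r}.
\end{align*}
Thus $C(\Gamma)$ is the capacity, and $C^*(\Gamma)=C(\Gamma)+\frac12\log(1+r)$.

Split $N$ into independent Gaussian parts of variances $s$ and $1-s$, and let $W$ be $U$ plus the first part. With $\alpha=\frac{\Gamma}{\Gamma+s}$ and $\beta=\frac{\Gamma+s}{\Gamma+1}$, every input with $\E[U^2]\leq\Gamma$ satisfies
\begin{align*}
I(U;W)\leq-\tfrac12\log(1-\alpha),\qquad I(W;V)\leq-\tfrac12\log(1-\beta).
\end{align*}
As $s$ ranges over $[0,1]$, the pair $(\alpha,\beta)$ ranges over $\mathcal A(\Gamma):=\{(\alpha,\beta)\in[0,1]^2:\alpha\beta=r^2\}$. Set
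\begin{align*}
R_1(\alpha):=R-\tfrac b2\log(1-\alpha),\qquad R_2(\beta):=R+R_c-\tfrac b2\log(1-\beta).
\end{align*}
Theorem~\ref{thm:converse} then gives
\begin{align}
D(R,R_c,b,\Gamma|p_X,p_{\hat X})\geq F(R_1(\alpha),R_2(\beta)|p_X,p_{\hat X}),\qquad(\alpha,\beta)\in\mathcal A(\Gamma).\label{eq:awgn}
\end{align}
In particular, the choice $\alpha=\beta=r$ and \eqref{eq:Fsum} show that every square-integrable source on $\mathbb R^L$ obeys
\begin{align}
D(R,0,b,\Gamma|p_X,p_X)\geq2D(R+bC^*(\Gamma)|p_X).\label{eq:double}
\end{align}

Define
\begin{align}
\xi(R,R_c,b,\Gamma)&:=\min_{(\alpha,\beta)\in\mathcal A(\Gamma)}\sqrt{\big(1-e^{-2R}(1-\alpha)^b\big)\big(1-e^{-2(R+R_c)}(1-\beta)^b\big)},\label{eq:xi}\\
R_0(b,\Gamma)&:=\tfrac12\log\big(1-b+be^{2C^*(\Gamma)}\big)-bC^*(\Gamma),\qquad b\leq1.\nonumber
\end{align}
Note that $R_0(1,\Gamma)=0$ and that $R_0(b,\Gamma)>0$ for $b<1$.

\begin{theorem}\label{thm:Gaussian}
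For all parameters,
\begin{align*}
D(R,R_c,b,\Gamma|\Nc(\mu_X,\sigma_X^2),\Nc(\mu_{\hat X},\sigma_{\hat X}^2))\geq(\mu_X-\mu_{\hat X})^2+\sigma_X^2+\sigma_{\hat X}^2-2\sigma_X\sigma_{\hat X}\,\xi(R,R_c,b,\Gamma).
\end{align*}
Equality holds for every $R_c$ if $b\leq1$ and $R\geq R_0(b,\Gamma)$. Moreover,
\begin{align}
\xi(R,0,b,\Gamma)&=1-e^{-2(R+bC^*(\Gamma))},\qquad b\leq1,\label{eq:xi0}\\
\xi(R,R_c,1,\Gamma)&=\sqrt{(1-v)(1-\hat v)}+r\sqrt{v\hat v},\label{eq:xi1}
\end{align}
where $v:=e^{-2R}$ and $\hat v:=e^{-2(R+R_c)}\vee\frac{vr^2}{1-v+vr^2}$.
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:Gaussian} and uses the coding lemma of Appendix~\ref{app:hybrid}.
\end{IEEEproof}

\begin{remark}
Letting $\Gamma\to0$ recovers \cite[Theorem 2]{XLCZ}. Comparing \eqref{eq:xi0} with that theorem shows that, in the stated range and without common randomness, each channel use can be exchanged for exactly $C^*(\Gamma)$ noiseless nats. At high SNR this exceeds the capacity by nearly half a bit. At low SNR the ratio is unbounded, since $C^*(\Gamma)\sim\frac12\sqrt\Gamma$ while $C(\Gamma)\sim\frac12\Gamma$.
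\end{remark}

\begin{remark}
For $b=1$, the optimal scheme sends a quantization index over the link and the scaled quantization error over the channel, an architecture familiar from \cite{MP02}. For $b<1$, the bound can require the error in the analog directions to have a larger variance than the source itself, which fixed directions cannot provide. We therefore attach a subspace to each codeword, in the spirit of adaptive transform coding. The encoder selects a codeword whose subspace captures a large share of the source energy.
\end{remark}

Below the threshold, part of the channel power can be used to create an additional link. This costs very little.

\begin{theorem}\label{thm:gap}
Let $p_X=\Nc(\mu_X,\sigma_X^2)$. For all $b\leq1$, $R\geq0$, and $\Gamma>0$,
\begin{align*}
1\leq\frac{D(R,0,b,\Gamma|p_X,p_X)}{2\sigma_X^2e^{-2(R+bC^*(\Gamma))}}\leq e^{1/(8e)}<1.048.
\end{align*}
\end{theorem}
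\begin{IEEEproof}
The proof is in Appendix~\ref{app:gap}.
\end{IEEEproof}

\begin{remark}
The gap is less than $0.2$ dB. For example, let $\sigma_X=1$, $R=0$, $b=\frac12$, and $\Gamma=10$. The bound for unlimited common randomness is about $0.328$, and separation achieves about $0.603$. Theorem~\ref{thm:gap} places the optimum in $[0.431,0.452]$.
\end{remark}

For vector sources, the model considered in \cite{QLCYW,CWL25}, the converse can be exact under bandwidth compression even when there is no link.

\begin{corollary}\label{cor:vector}
Let $p_X=\Nc(0,\mathrm{diag}(\lambda_1,\ldots,\lambda_L))$ with $\lambda_1\geq\cdots\geq\lambda_L>0$, and let $b\in\{1,\ldots,L\}$ be the number of channel uses per source vector. Define $\theta$ by $\sum_{i}\frac12(\log\frac{\lambda_i}{\theta})_+=R+bC^*(\Gamma)$. If $\theta\leq(1-r)\lambda_b$, then
\begin{align*}
D(R,0,b,\Gamma|p_X,p_X)=2\sum_{i=1}^L(\lambda_i\wedge\theta).
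\end{align*}
In particular, if $R=0$, $b=1$, and $\lambda_2\leq(1-r)\lambda_1$, it is optimal among all codes to send the first component uncoded and generate the other components independently at the decoder.
\end{corollary}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:gap}.
\end{IEEEproof}

\section{Application to Rate-Distortion-Perception Theory}\label{sec:RDP}

Let $p_X$ be a distribution on $\mathbb R$ with finite variance and finite differential entropy, and put
\begin{align*}
\nu:=\frac{e^{2h(X)}}{2\pi e},\qquad d:=\nu e^{-2(R+bC(\Gamma))}.
\end{align*}
With no perception constraint the minimum distortion is $D(R+bC(\Gamma)|p_X)$, and its ratio to $d$ tends to one as $d\to0$ \cite{LZ94}. For $b\in(0,1)$, define
\begin{align}
\kappa(R_c,b,\Gamma):=(1+\Gamma)^b\max_{(\alpha,\beta)\in\mathcal A(\Gamma)}\big[(1-\alpha)^b+e^{-2R_c}(1-\beta)^b\big].\label{eq:kappa}
\end{align}

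\begin{theorem}\label{thm:price}
For every such $p_X$ and all $R,R_c\geq0$,
\begin{align*}
\lim_{\Gamma\to\infty}\frac{D(R,R_c,b,\Gamma|p_X,p_X)}{d}=\begin{cases}\big(1+e^{-2R_c/(1-b)}\big)^{1-b}&\mbox{if }b<1,\\ 1&\mbox{if }b\geq1.\end{cases}
\end{align*}
For fixed $\Gamma$ and $b<1$, the same ratio is at least $\kappa(R_c,b,\Gamma)$ for every $R$, and it converges to $\kappa(R_c,b,\Gamma)$ as $R\to\infty$.
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:price}.
\end{IEEEproof}

\begin{remark}
For $R_c=0$ the limit is $2^{(1-b)_+}$. The $3$ dB penalty of digital transmission thus falls linearly with the bandwidth ratio, and no code, however nonlinear, reduces it further. In effect, the channel noise supplies the randomness needed for realism in a fraction $b$ of the dimensions, and the common randomness is spent on the others.
\end{remark}

We turn to imperfect perception for $p_X=\Nc(\mu_X,\sigma_X^2)$, in which case $\nu=\sigma_X^2$. Let $D_{\rm J}(P)$ be defined as in Definition~\ref{def:main}, with the output constraint replaced by $\frac1nW_2^2(p_{X^n},p_{\hat X^n})\leq P$.

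\begin{theorem}\label{thm:W2}
For $b=1$ and all $R$, $R_c$, $\Gamma$, and $P$,
\begin{align*}
D_{\rm J}(P)=d+\Big(\sqrt{2\sigma_X^2\big(1-\xi(R,R_c,1,\Gamma)\big)-d}-\sqrt P\Big)_+^2,\qquad d=\frac{\sigma_X^2e^{-2R}}{1+\Gamma}.
\end{align*}
A single sequence of encoders approaches this value for every $P$.
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:W2}.
\end{IEEEproof}

Letting $\Gamma\to0$ recovers \cite[Theorem 2]{QCYX}. The formulation of \cite{XLCZ} instead keeps the reconstruction i.i.d. Accordingly, let $D_{\rm I}(P)$ be the infimum of $D(R,R_c,b,\Gamma|p_X,p_{\hat X})$ over all $p_{\hat X}$ whose Kullback--Leibler divergence satisfies $\phi_{KL}(p_{\hat X}\|p_X)\leq P$.

\begin{corollary}\label{cor:KL}
Let $b\leq1$ and $R\geq R_0(b,\Gamma)$. For all sufficiently small $P$,
\begin{align*}
D_{\rm I}(P)=\sigma_X^2+\sigma^2(P)-2\sigma_X\sigma(P)\,\xi(R,R_c,b,\Gamma),
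\end{align*}
where $\sigma(P)$ is the root in $(0,\sigma_X]$ of $\log\frac{\sigma_X}{\sigma}+\frac{\sigma^2-\sigma_X^2}{2\sigma_X^2}=P$.
\end{corollary}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:W2}.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

Splitting the channel noise bounds output-constrained source-channel coding by a noiseless problem with two rates. Over the Gaussian channel this bound is exact for Gaussian distributions whenever $b\leq1$ and $R\geq R_0(b,\Gamma)$. Under perfect perception it is also asymptotically exact at high SNR, at every bandwidth ratio, for every real source with finite variance and finite differential entropy.

The solution is not complete. For a scalar Gaussian source with $b<1$ and $R<R_0(b,\Gamma)$, which includes $R=0$, we have not found the exact distortion at finite SNR. In that range we have the high-SNR limit and, for perfect perception with $R_c=0$, the $0.2$ dB approximation. We have not shown that the threshold $R_0$ is necessary for equality in Theorem~\ref{thm:Gaussian}. The finite-SNR problem for $b>1$ and the full Wasserstein tradeoff for $b\neq1$ are also not settled here.

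\appendices

\section{Proofs of Theorem \ref{thm:converse} and Corollary \ref{cor:comparison}}\label{app:converse}

Fix an admissible system with the prescribed output distribution. Let $p_U$ be the average of the distributions of $U_1,\ldots,U_k$, so that $\E[c(U)]\leq\Gamma$. If $k=0$, take any $p_U$ with this property. Given a splitting, realize each channel use as a cascade $U_i\to W_i\to V_i$. This does not change the joint distribution of the original variables.

Put $T:=(J,K,W^k)$. The output $\hat X^n$ is generated from $T$ by the second half of the channel and the decoder, so $X^n\leftrightarrow T\leftrightarrow\hat X^n$. Since $K$ is independent of $X^n$ and $(X^n,J,K)\leftrightarrow U^k\leftrightarrow W^k$,
\begin{align*}
I(X^n;T)=I(X^n;J|K)+I(X^n;W^k|J,K)\leq nR+I(U^k;W^k)\leq nR+kI(U;W).
\end{align*}
The last step uses memorylessness and the concavity of mutual information in the input distribution. Similarly, since $W^k\leftrightarrow(J,K,V^k)\leftrightarrow\hat X^n$ and $(J,K)\leftrightarrow W^k\leftrightarrow V^k$,
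\begin{align*}
I(\hat X^n;T)\leq H(J,K)+I(V^k;W^k|J,K)\leq n(R+R_c)+I(W^k;V^k)\leq n(R+R_c)+kI(W;V).
\end{align*}
Let $\tau$ be uniform on $\{1,\ldots,n\}$ and independent of everything else. Both $X^n$ and $\hat X^n$ are i.i.d., so
\begin{align*}
I(X_\tau;T,\tau)\leq\tfrac1nI(X^n;T),\qquad I(\hat X_\tau;T,\tau)\leq\tfrac1nI(\hat X^n;T).
\end{align*}
The chain $X_\tau\leftrightarrow(T,\tau)\leftrightarrow\hat X_\tau$ is therefore feasible for $F(R+bI(U;W),R+R_c+bI(W;V)|p_X,p_{\hat X})$, and its distortion is that of the system. As $p_U$ does not depend on the splitting, Theorem~\ref{thm:converse} follows.

In Corollary~\ref{cor:comparison}, statement 2) implies statement 1) by Theorem~\ref{thm:converse}. Conversely, assume 1) and fix $p_U$. Let $\mathcal S$ be the set of couplings of $p_U$ and $p_V$ that arise from chains $X\leftrightarrow T\leftrightarrow\hat X$ with $I(X;T)\leq R'$ and $I(\hat X;T)\leq R'+R_c'$. This set is convex by time sharing. It is compact because the support lemma bounds the cardinality of $T$.

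If $p_{UV}\notin\mathcal S$, some function $\Delta$ has smaller expectation under $p_{UV}$ than its minimum over $\mathcal S$. Adding a constant makes $\Delta$ nonnegative. Uncoded transmission then beats the link for the triple $(p_U,p_V,\Delta)$, contradicting 1). Hence $p_{UV}\in\mathcal S$, which gives the required splitting on the support of $p_U$. Any other input letter can be sent to a new letter of $W$ reserved for it.

\section{A Hybrid Coding Lemma}\label{app:hybrid}

The following lemma adapts the hybrid schemes of \cite{MLK15,HYBGA,QLCYW} to our setting. Its proof combines the likelihood encoder \cite{Cuff13,SCP16} with a correction of the output distribution as in \cite{SLY15,Wagner22}. Let $p_X$ and $p_{\hat X}$ be square-integrable distributions on $\mathbb R^L$, and put $B:=2\E[\|X\|^2]+2\E[\|\hat X\|^2]$. Write $\mathrm{mmse}(X|Y):=\E[\|X-\E[X|Y]\|^2]$.

\begin{lemma}\label{lem:hybrid}
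Let $\ell=\lfloor bm\rfloor\geq1$, and suppose that $(T,X^m,U^\ell,V^\ell,\hat X^m)$ satisfies the following conditions.
\begin{enumerate}
\item $X^m$ and $\hat X^m$ are i.i.d.\ sequences with marginals $p_X$ and $p_{\hat X}$.
\item $\E[\|U^\ell\|^2]\leq\ell\Gamma$, and $V^\ell=U^\ell+N^\ell$ with $N^\ell$ standard Gaussian and independent of $(T,X^m,U^\ell)$.
\item $(X^m,U^\ell)\leftrightarrow(T,V^\ell)\leftrightarrow\hat X^m$.
\item $R':=R+\frac1mI(T;V^\ell)$ is positive, and for some $\eta\in[0,1)$,
\begin{align*}
(1-\eta)I(X^m;T)\leq mR',\qquad(1-\eta)I(\hat X^m;T)\leq m(R'+R_c).
\end{align*}
\end{enumerate}
Then for every $\epsilon>0$ there is an admissible system whose output is exactly i.i.d.\ with marginal $p_{\hat X}$ and which satisfies
\begin{align*}
\tfrac1n\E[\|X^n-\hat X^n\|^2]&\leq\tfrac1m\E[\|X^m-\hat X^m\|^2]+\eta B+\epsilon,\\
\tfrac1n\mathrm{mmse}(X^n|J,K,V^k)&\leq\tfrac1m\mathrm{mmse}(X^m|T,V^\ell)+\eta B+\epsilon.
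\end{align*}
\end{lemma}
\begin{IEEEproof}
\emph{Reduction.} Add to $T$ an independent flag that is raised with probability $\eta'$ slightly larger than $\eta$. When it is raised, replace $X^m$ and $\hat X^m$ by fresh independent copies. This preserves conditions 1)--3) and the value of $I(T;V^\ell)$. It multiplies $I(X^m;T)$ and $I(\hat X^m;T)$ by $1-\eta'$, and it adds at most $\eta'B$ to each normalized error. We may therefore assume that $\eta=0$ and that both inequalities in 4) are strict.

Choose $\iota\geq0$ such that
\begin{align*}
I(X^m;T)<mR+\iota,\qquad I(\hat X^m;T)<m(R+R_c)+\iota,
\end{align*}
with $\iota<I(T;V^\ell)$ if $I(T;V^\ell)>0$, and $\iota=0$ otherwise.

\emph{An ideal distribution.} We code over $M$ blocks of length $m$. Draw codewords $T^M(i,j,q)$ with i.i.d.\ entries, where $i$, $j$, and $q$ take $\lceil e^{M\iota}\rceil$, $\lfloor e^{MmR}\rfloor$, and $\lfloor e^{MmR_c}\rfloor$ values, respectively. Given the codebook, define a distribution $Q$ as follows. The indices $(I,J,K)$ are uniform, and the $M$ blocks $(X^m,U^\ell,V^\ell,\hat X^m)$ are generated memorylessly from $T^M(I,J,K)$. On average over the codebook, each of the following quantities tends to zero as $M\to\infty$:
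\begin{itemize}
\item[(a)] the total variation distance between $Q_{KX^{Mm}}$ and $p_K\times p_X^{\otimes Mm}$;
\item[(b)] the total variation distance between $Q_{\hat X^{Mm}}$ and $p_{\hat X}^{\otimes Mm}$;
\item[(c)] the least probability of error in recovering $I$ from $(J,K,V^{M\ell})$;
\item[(d)] for fixed $\delta>0$, the probability that the empirical mean of any of $\|U^\ell\|^2$, $\|X^m-\hat X^m\|^2$, $\|X^m-Y\|^2$, and $\|Y\|^2$ exceeds its single-block expectation by $\delta$, where $Y:=\E[X^m|T,V^\ell]$.
\end{itemize}
Items (a) and (b) follow from the soft-covering lemma \cite[Section VII]{Cuff13}. It states that a uniformly chosen word of an i.i.d.\ codebook, sent through a memoryless channel, reproduces the i.i.d.\ output distribution in expected total variation if the codebook rate exceeds the mutual information. For (a), it is applied separately to each value of $K$. Item (c) is Shannon's random coding theorem. Item (d) is the law of large numbers, since the blocks are i.i.d.\ after averaging over the codebook. Fix a sequence of codebooks along which all four quantities vanish, with $\delta\to0$ sufficiently slowly.

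\emph{The system.} The encoder draws $(I,J,U^{M\ell})$ from the conditional distribution under $Q$ given $(X^{Mm},K)$. The decoder estimates $I$ and applies $p_{\hat X^m|TV^\ell}$ to each block. By (a), (c), and conditions 2) and 3), the resulting joint distribution is within $o(1)$ of $Q$ in total variation.

We make two corrections. First, fix $\zeta>0$ and replace the channel input by zero if its energy exceeds $(1+\zeta/2)M\ell\Gamma$. Second, pass the decoder output through the kernel of a maximal coupling between its distribution and $p_{\hat X}^{\otimes Mm}$. By (d) and (b), each correction has an effect with probability $o(1)$. The output is now exactly i.i.d.

With probability $1-o(1)$, the normalized squared error is at most $\frac1m\E[\|X^m-\hat X^m\|^2]+o(1)$. It is always at most $\frac{2}{Mm}(\|X^{Mm}\|^2+\|\hat X^{Mm}\|^2)$. This bound is uniformly integrable because both sequences are i.i.d.\ and square-integrable. The estimate therefore also holds in expectation. The same argument applies to the blockwise estimator $Y$ computed from the decoded codeword, after replacing it by zero when its normalized energy exceeds $\E[\|X\|^2]+1$.

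Finally, append $\lceil\zeta Mm\rceil$ source symbols, reconstruct them independently according to $p_{\hat X}$, and leave all additional channel uses idle. For large $M$ the power constraint is now met, and each normalized error increases by at most $2\zeta B$. Taking $\zeta$ small completes the proof.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:Gaussian}}\label{app:Gaussian}

When both marginals are fixed, minimizing distortion is equivalent to maximizing the average correlation coefficient. After affine changes of variables, we may thus take $p_X=p_{\hat X}=\Nc(0,1)$. Write $D$ for the minimum distortion. The bound $D\geq2-2\xi$ follows from \eqref{eq:awgn} and \eqref{eq:FG}.

\subsection{The Case $b=1$}

Let $\xi_1$ denote the right side of \eqref{eq:xi1}, and put $v_*:=\frac{vr^2}{1-v+vr^2}$. We first show that $\xi\leq\xi_1$.

If $\hat v=v_*$, then $\xi_1=\sqrt{1-v+vr^2}$, which is the objective in \eqref{eq:xi} at $(\alpha,\beta)=(r^2,1)$. Otherwise $v_*<\hat v=e^{-2(R+R_c)}\leq v<1$. Take
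\begin{align*}
\beta=r\sqrt{\frac{v(1-\hat v)}{\hat v(1-v)}}\in[r,1),\qquad\alpha=\frac{r^2}{\beta}.
\end{align*}
Then $\frac{v\alpha}{1-v}=\frac{\hat v\beta}{1-\hat v}$, and hence $(1-v+v\alpha)(1-\hat v+\hat v\beta)=\xi_1^2$. In both cases $\xi\leq\xi_1$, and the chosen pair satisfies $\alpha\leq\beta$.

For achievability, let $T$, $Z$, and $N$ be independent standard Gaussian variables, and set
\begin{align}
X=\sqrt{1-v}\,T+\sqrt v\,Z,\qquad U=\sqrt\Gamma Z,\qquad\hat X=\sqrt{1-\hat v}\,T+\sqrt{\frac{\hat v}{1+\Gamma}}\,V.\label{eq:matched}
\end{align}
Both $X$ and $\hat X$ are standard Gaussian, and
\begin{align*}
I(X;T)=R,\qquad I(\hat X;T)\leq R+R_c,\qquad\E[X\hat X]=\xi_1,\qquad\mathrm{mmse}(X|T,V)=\frac{v}{1+\Gamma}.
\end{align*}
If $R>0$, Lemma~\ref{lem:hybrid} applies with $m=1$ and $\eta=0$. If $R=0$, then $v=\hat v=1$ and \eqref{eq:matched} is itself an admissible system. Therefore $2-2\xi\leq D\leq2-2\xi_1\leq2-2\xi$. This proves equality and \eqref{eq:xi1}. For $R_c=0$ we have $\hat v=v$, which gives \eqref{eq:xi0}.

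\subsection{The Case $b<1$}

We begin by locating the minimizer in \eqref{eq:xi}. Put
\begin{align*}
x:=e^{-2R}(1-\alpha)^b,\qquad y:=e^{-2(R+R_c)}(1-\beta)^b.
\end{align*}
Moving a distance $\epsilon$ away from either endpoint of $\mathcal A(\Gamma)$ increases one of $x,y$ by an amount of order $\epsilon^b$ and changes the other by $O(\epsilon)$. Every minimizer of $(1-x)(1-y)$ is therefore interior. Differentiating along $\alpha\beta=r^2$ gives
\begin{align}
\frac{bx\alpha}{(1-x)(1-\alpha)}=\frac{by\beta}{(1-y)(1-\beta)}=:\omega.\label{eq:stationary}
\end{align}
For $t\geq0$ and $A>1$, let
\begin{align*}
g_t(A):=\frac{e^{2t}A^b-1}{A-1}=e^{2t}\frac{A^b-1}{A-1}+\frac{e^{2t}-1}{A-1}.
\end{align*}
This function is strictly decreasing in $A$ and increasing in $t$. Equation \eqref{eq:stationary} says that $g_R(\frac1{1-\alpha})=g_{R+R_c}(\frac1{1-\beta})$. Hence $\alpha\leq r\leq\beta$, with equalities when $R_c=0$. This proves \eqref{eq:xi0}.

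With $A=\frac1{1-\alpha}$, the inequality $\omega\leq1$ is equivalent to $e^{2R}\geq A^{-b}(1-b+bA)$. The right side increases in $A\geq1$, and $A\leq e^{2C^*(\Gamma)}$. Consequently,
\begin{align}
R\geq R_0(b,\Gamma)\quad\Longrightarrow\quad\omega\leq1.\label{eq:feasible}
\end{align}

The case $\gamma=\Gamma$ of the next lemma completes the proof of Theorem~\ref{thm:Gaussian}.

\begin{lemma}\label{lem:subspace}
Let $b<1$, $\gamma\in(0,\Gamma]$, and $R_\gamma:=R+bC(\Gamma)-bC(\gamma)$. If $R_\gamma\geq R_0(b,\gamma)$, then
\begin{align*}
D(R,R_c,b,\Gamma|\Nc(0,1),\Nc(0,1))\leq2-2\xi(R_\gamma,R_c,b,\gamma).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Let $\alpha,\beta,x,y,\omega$ be as above for the parameters $(R_\gamma,R_c,b,\gamma)$, and write $\xi=\sqrt{(1-x)(1-y)}$. By \eqref{eq:feasible}, the numbers $q:=(1-\omega)(1-x)$ and $\hat q:=(1-\omega)(1-y)$ are nonnegative. For large $m$ and $\ell=\lfloor bm\rfloor$, define
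\begin{align*}
\Lambda:=\mathrm{diag}\Big(\frac{x}{1-\alpha}I_\ell,\ xI_{m-\ell}\Big),\qquad\hat\Lambda:=\mathrm{diag}\Big(\frac{y}{1-\beta}I_\ell,\ yI_{m-\ell}\Big).
\end{align*}
Take the following independent objects: a Haar-distributed orthogonal $m\times m$ matrix $\Theta$, standard Gaussian vectors $G,Z\in\mathbb R^m$, and $S\sim\Nc(0,(\Gamma-\gamma)I_\ell)$. Set
\begin{align*}
T:=(G,\Theta,S),\qquad U_i:=S_i+\sqrt\gamma Z_i,\qquad\hat Z_i:=\frac{V_i-S_i}{\sqrt{1+\gamma}},\qquad i\leq\ell.
\end{align*}
For $i>\ell$, let $\hat Z_i$ be fresh standard Gaussian variables. Then $\hat Z$ is standard Gaussian, $(Z,\hat Z)$ is independent of $T$, and $\E[Z_i\hat Z_i]=r(\gamma)=\sqrt{\alpha\beta}$ for $i\leq\ell$. Define
\begin{align*}
Y:=\sqrt q\,G+\Theta\Lambda^{1/2}Z,\qquad\hat Y:=\sqrt{\hat q}\,G+\Theta\hat\Lambda^{1/2}\hat Z.
\end{align*}

By \eqref{eq:stationary}, $q+x+\frac{bx\alpha}{1-\alpha}=1$. Hence $m-O(1)\leq\E[\|Y\|^2]\leq m$, and the same holds for $\hat Y$. Also,
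\begin{align*}
\E[\langle Y,\hat Y\rangle]=m\sqrt{q\hat q}+\ell\sqrt{\frac{x\alpha}{1-\alpha}\cdot\frac{y\beta}{1-\beta}}=m(1-\omega)\xi+\frac\ell b\,\omega\xi=m\xi+O(1).
\end{align*}
Since $h(Y)\leq\frac m2\log(2\pi e)$ and $h(Y|T)=\frac12\log\det(2\pi e\Lambda)$, we have
\begin{align*}
I(Y;T)\leq-\tfrac12\log\det\Lambda=mR_\gamma+O(1).
\end{align*}
Likewise, $I(\hat Y;T)\leq m(R_\gamma+R_c)+O(1)$. Finally, $I(T;V^\ell)=\ell(C(\Gamma)-C(\gamma))$, so that $R+\frac1mI(T;V^\ell)=R_\gamma+O(1/m)$, where $R_\gamma>0$.

It remains to make the marginals exactly Gaussian. Both $Y$ and $\hat Y$ have rotation-invariant distributions. Let $\chi$ and $\hat\chi$ be fresh independent variables, each distributed as $\|G\|$, and put
\begin{align*}
X^m:=\chi\frac{Y}{\|Y\|},\qquad\hat X^m:=\hat\chi\frac{\hat Y}{\|\hat Y\|}.
\end{align*}
These vectors are standard Gaussian, and by data processing they obey the same information bounds. Given $\Theta$, the vector $Y$ is centered Gaussian, and its covariance has fixed, bounded eigenvalues. Therefore,
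\begin{align*}
\E[(\|Y\|-\sqrt m)^2]\leq\tfrac1m\E[(\|Y\|^2-m)^2]=O(1).
\end{align*}
The same estimate holds for $\|\hat Y\|$, $\chi$, and $\hat\chi$. Thus $\E[\|X^m-Y\|^2]$ and $\E[\|\hat X^m-\hat Y\|^2]$ are $O(1)$, and $\frac1m\E[\|X^m-\hat X^m\|^2]\to2-2\xi$. All conditions of Lemma~\ref{lem:hybrid} hold with $\eta=O(1/m)$. Letting $m\to\infty$ proves the claim.
\end{IEEEproof}

\section{Proofs of Theorem \ref{thm:gap} and Corollary \ref{cor:vector}}\label{app:gap}

By Theorem~\ref{thm:Gaussian}, only the upper bound of Theorem~\ref{thm:gap} for $R<R_0(b,\Gamma)$ needs proof. In this case $b<1$. The continuous function $\gamma\mapsto R_\gamma-R_0(b,\gamma)$ is positive near zero and negative at $\Gamma$. Choose a root $\gamma$, and write $\rho:=r(\gamma)<r$.

Lemma~\ref{lem:subspace} and \eqref{eq:xi0} show that the minimum distortion is at most $2\sigma_X^2e^{-2R_\gamma}(1-\rho)^b$. Since $e^{-2R_\gamma}(1-\rho^2)^b=e^{-2R}(1-r^2)^b$, the ratio in the theorem is at most $(\frac{1+r}{1+\rho})^b$. We have
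\begin{align*}
b\log\frac{1+r}{1+\rho}\leq\frac{b(r^2-\rho^2)}{2\rho(1+\rho)}=\frac{1-\rho}{\rho}\cdot\frac b2\Big(1-\frac{1+\gamma}{1+\Gamma}\Big)\leq\frac{1-\rho}{\rho}\cdot\frac b2\log\frac{1+\Gamma}{1+\gamma}\leq\frac{1-\rho}{\rho}R_\gamma.
\end{align*}
Let $t:=2C^*(\gamma)$. Then $\frac{\rho}{1-\rho}=e^t-1\geq te^{t/2}$. Hoeffding's lemma for a Bernoulli variable of mean $b$ gives
\begin{align*}
R_\gamma=R_0(b,\gamma)=\tfrac12\big[\log(1-b+be^t)-bt\big]\leq\frac{t^2}{16}.
\end{align*}
The logarithm of the ratio is therefore at most $\frac1{16}te^{-t/2}\leq\frac1{8e}$. This proves Theorem~\ref{thm:gap}.

The lower bound in Corollary~\ref{cor:vector} is \eqref{eq:double} together with reverse water-filling. For the upper bound, put $v_i:=\theta/(1-r)$ for $i\leq b$ and $v_i:=\lambda_i\wedge\theta$ for $i>b$. By hypothesis $v_i\leq\lambda_i$. We can thus write the source components as $X_i=T_i+\sqrt{v_i}Z_i$, with independent $T_i\sim\Nc(0,\lambda_i-v_i)$ and $Z_i\sim\Nc(0,1)$.

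For $i\leq b$, set $U_i:=\sqrt\Gamma Z_i$ and $\hat Z_i:=V_i/\sqrt{1+\Gamma}$. For $i>b$, let $\hat Z_i$ be a fresh standard Gaussian variable. The vector with components $\hat X_i:=T_i+\sqrt{v_i}\hat Z_i$ has distribution $p_X$, and $\E[(X_i-\hat X_i)^2]=2(\lambda_i\wedge\theta)$ for every $i$. Moreover,
\begin{align*}
I(X;T)=I(\hat X;T)=\sum_{i=1}^L\tfrac12\log\frac{\lambda_i}{v_i}=R.
\end{align*}
If $R>0$, apply Lemma~\ref{lem:hybrid} with $m=1$. If $R=0$, then $T$ is constant and the construction is already an admissible system. For the last assertion, note that $\theta=(1-r)\lambda_1$ under its hypotheses.

\section{Proof of Theorem \ref{thm:price}}\label{app:price}

Abbreviate $D:=D(R,R_c,b,\Gamma|p_X,p_X)$. By \eqref{eq:awgn}, \eqref{eq:Fsum}, and the Shannon lower bound $D(t|p_X)\geq\nu e^{-2t}$,
\begin{align*}
D\geq\nu\big(e^{-2R_1(\alpha)}+e^{-2R_2(\beta)}\big),\qquad(\alpha,\beta)\in\mathcal A(\Gamma).
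\end{align*}
This gives $D\geq\kappa(R_c,b,\Gamma)d$ for $b<1$. The choice $(\alpha,\beta)=(r^2,1)$ gives $D\geq d$ for every $b$.

In terms of the noise variance $s$ of Section~\ref{sec:Gaussian},
\begin{align*}
\kappa(R_c,b,\Gamma)=\max_{s\in[0,1]}\Big[\Big(\frac{s(1+\Gamma)}{s+\Gamma}\Big)^b+e^{-2R_c}(1-s)^b\Big].
\end{align*}
The inner fraction lies between $s$ and $s(1+1/\Gamma)$. H\"older's inequality and its equality case then yield
\begin{align}
\lim_{\Gamma\to\infty}\kappa(R_c,b,\Gamma)=\max_{s\in[0,1]}\big[s^b+e^{-2R_c}(1-s)^b\big]=\big(1+e^{-2R_c/(1-b)}\big)^{1-b}.\label{eq:kappalimit}
\end{align}

For achievability we need two facts about $X+\sqrt tZ$ as $t\to0$, where $Z$ is standard Gaussian and independent of $X$:
\begin{align}
h(X+\sqrt tZ)\to h(X),\qquad W_2^2(p_{X+\sqrt tZ},p_X)=o(t).\label{eq:facts}
\end{align}
The first holds whenever $X$ has finite variance and finite differential entropy \cite{LZ94}. For the second, let $p$ be the density of $X$ and perform one Metropolis step: set $X':=X+\sqrt tZ$ with probability $1\wedge\frac{p(X+\sqrt tZ)}{p(X)}$, and $X':=X$ otherwise. By detailed balance $X'\sim p_X$, and
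\begin{align*}
\frac1t\E[(X+\sqrt tZ-X')^2]=\E\Big[Z^2\int\big(p(u)-p(u+\sqrt tZ)\big)_+\,\mathrm du\Big].
\end{align*}
The right side tends to zero by the continuity of translation in $L^1$ and dominated convergence.

\begin{lemma}\label{lem:highres}
Fix $b$, $R_c$, a number $a\in(0,1)$ with $a\leq b$, and $\gamma>0$. Along any sequence of pairs $(R,\Gamma)$ with $\Gamma\geq\gamma$ and $d\to0$, we have $\limsup D/d\leq\kappa(R_c,a,\gamma)$.
\end{lemma}
\begin{IEEEproof}
Let $(\alpha,\beta)\in\mathcal A(\gamma)$ attain the maximum that defines $\kappa(R_c,a,\gamma)$. Since $a<1$, this point is interior, by the endpoint argument of Appendix~\ref{app:Gaussian}. Fix $\epsilon>0$, put $\bar R:=R+bC(\Gamma)-aC(\gamma)$, and define
\begin{align*}
x:=(1+\epsilon)\nu e^{-2\bar R}(1-\alpha)^a,\qquad y:=(1+\epsilon)\nu e^{-2(\bar R+R_c)}(1-\beta)^a.
\end{align*}
Then $x+y=(1+\epsilon)\kappa(R_c,a,\gamma)d$. Stationarity gives $\frac{x\alpha}{1-\alpha}=\frac{y\beta}{1-\beta}=:u$.

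In a block of length $m$, call the first $\lfloor am\rfloor$ coordinates analog. Set $(v_i,\hat v_i):=(x+u,y+u)=(\frac{x}{1-\alpha},\frac{y}{1-\beta})$ on analog coordinates and $(v_i,\hat v_i):=(x,y)$ on the others. With $Z^m$ standard Gaussian and independent of $X^m$, let $T_i:=X_i+\sqrt{v_i}Z_i$. For an analog coordinate, take an independent $S_i\sim\Nc(0,\Gamma-\gamma)$ and set
\begin{align*}
U_i:=S_i-\sqrt\gamma Z_i,\qquad\hat Z_i:=\frac{V_i-S_i}{\sqrt{1+\gamma}}.
\end{align*}
For the other source coordinates, let $\hat Z_i$ be fresh standard Gaussian variables. Each remaining channel use carries an independent $U_i:=S_i\sim\Nc(0,\Gamma)$. Let $T$ consist of all the $T_i$ and $S_i$, and put $Y_i:=T_i+\sqrt{\hat v_i}\hat Z_i$.

The difference $Y_i-X_i$ is centered Gaussian and independent of $X_i$. On an analog coordinate its variance is
\begin{align*}
v_i+\hat v_i-2\sqrt{\alpha v_i\cdot\beta\hat v_i}=(x+u)+(y+u)-2u=x+y,
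\end{align*}
and it is also $x+y$ on the other coordinates. Generate $\hat X_i$ from $Y_i$ through an optimal coupling of $p_{Y_i}$ and $p_X$, independently for each $i$. Then $\hat X^m$ is i.i.d.\ with marginal $p_X$. By \eqref{eq:facts} and Minkowski's inequality,
\begin{align*}
\E[(X_i-\hat X_i)^2]\leq(1+o(1))(x+y).
\end{align*}
Here and below, $o(1)$ refers to $d\to0$ and does not depend on $m$.

By \eqref{eq:facts}, $I(X_i;T_i)=\frac12\log\frac{\nu}{v_i}+o(1)$. Also, $I(\hat Z_i;T_i)\leq I(Z_i;T_i)=h(T_i)-h(X_i)=o(1)$, and so
\begin{align*}
I(\hat X_i;T_i)\leq I(Y_i;T_i)=h(Y_i)-\tfrac12\log(2\pi e\hat v_i)+I(\hat Z_i;T_i)=\tfrac12\log\frac{\nu}{\hat v_i}+o(1).
\end{align*}
The triples $(X_i,T_i,\hat X_i)$ are independent of each other and of the $S_i$. Summing over the coordinates gives
\begin{align*}
\lim_{m\to\infty}\tfrac1mI(X^m;T)&=\bar R-\tfrac12\log(1+\epsilon)+o(1),\\
\lim_{m\to\infty}\tfrac1mI(\hat X^m;T)&\leq\bar R+R_c-\tfrac12\log(1+\epsilon)+o(1).
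\end{align*}
On the other hand, $R+\frac1mI(T;V^\ell)\geq R+\frac1mI(S^\ell;V^\ell)\to\bar R$ as $m\to\infty$. For each pair $(R,\Gamma)$ with $d$ small enough, Lemma~\ref{lem:hybrid} therefore applies with $\eta=0$ and $m$ large. Hence $\limsup D/d\leq(1+\epsilon)\kappa(R_c,a,\gamma)$, and $\epsilon$ is arbitrary.
\end{IEEEproof}

For $b<1$, take $a=b$ in Lemma~\ref{lem:highres}. The choice $\gamma=\Gamma$ gives the limit as $R\to\infty$. For the limit as $\Gamma\to\infty$, apply the lemma with fixed $\gamma$, then let $\gamma\to\infty$ and use \eqref{eq:kappalimit}. For $b\geq1$, the same steps give $\limsup_{\Gamma\to\infty}D/d\leq2^{1-a}$ for every $a<1$. Letting $a\to1$ completes the proof.

\section{Proofs of Theorem \ref{thm:W2} and Corollary \ref{cor:KL}}\label{app:W2}

Fix an admissible encoder, and put
\begin{align*}
Y^n:=\E[X^n|J,K,V^k],\qquad e_n:=\tfrac1n\E[\|X^n-Y^n\|^2],\qquad D_n:=e_n+\tfrac1nW_2^2(p_{X^n},p_{Y^n}).
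\end{align*}
By \cite[Theorem 1]{FMM21}, the least distortion over all decoders with $\frac1nW_2^2(p_{X^n},p_{\hat X^n})\leq P$ is
\begin{align*}
f_P(e_n,D_n):=e_n+\big(\sqrt{D_n-e_n}-\sqrt P\big)_+^2.
\end{align*}
In particular, $D_n$ is the least distortion of this encoder under perfect perception. The function $f_P(s,t)$ equals $s$ when $t-s\leq P$ and equals $t+P-2\sqrt{P(t-s)}$ otherwise. It is therefore continuous and nondecreasing in both arguments on $\{s\leq t\}$.

Let $D_*:=2\sigma_X^2(1-\xi(R,R_c,1,\Gamma))$, which is at least $d$. Since $I(X^n;J,K,V^k)\leq n(R+C(\Gamma))$, we have $e_n\geq d$. Theorem~\ref{thm:Gaussian} gives $D_n\geq D_*$. Hence $D_{\rm J}(P)\geq f_P(d,D_*)$.

Conversely, apply both conclusions of Lemma~\ref{lem:hybrid} to the construction \eqref{eq:matched}, or use that construction directly if $R=0$. After rescaling, this yields encoders with $(e_n,D_n)\to(d,D_*)$. They do not depend on $P$, which proves Theorem~\ref{thm:W2}.

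For Corollary~\ref{cor:KL}, take the minimizer $(\alpha,\beta)$ of \eqref{eq:xi} found in Appendix~\ref{app:Gaussian}. It satisfies $\alpha\leq\beta$. Thus $R':=R_1(\alpha)$ is positive and finite, and $R_c':=R_2(\beta)-R_1(\alpha)$ lies in $[0,\infty]$. By \eqref{eq:awgn}, $D_{\rm I}(P)$ is at least the corresponding minimum distortion for a link of rate $R'$ with common randomness of rate $R_c'$. By \cite[Corollary 2 and the remark following it]{XLCZ}, for all sufficiently small $P$ that minimum equals
\begin{align*}
\sigma_X^2+\sigma^2(P)-2\sigma_X\sigma(P)\sqrt{(1-e^{-2R'})(1-e^{-2(R'+R_c')})}.
\end{align*}
The square root is $\xi(R,R_c,b,\Gamma)$. Theorem~\ref{thm:Gaussian} with $p_{\hat X}=\Nc(\mu_X,\sigma^2(P))$ gives the matching upper bound.

\end{document}
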